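\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\htop}{{\rm h}_{\rm top}}
\newcommand{\mdim}{{\rm mdim}}
\newcommand{\Widim}{{\rm Widim}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\tpi}{\widetilde{\pi}}

\begin{document}

\title[Relative entropy and mean dimension of induced factors]
{Relative entropy and relative mean dimension of induced factors: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Qiao proved a dichotomy for factor maps between actions of a countably infinite amenable group. If the map has zero relative topological entropy, then the map it induces on probability measures also has zero relative topological entropy. Otherwise the induced map has infinite relative mean dimension. We give a short and self-contained proof. The first assertion is obtained by averaging over random signs, and the second by placing a cube of Riesz products in a fiber.
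\end{abstract}

\maketitle

\section{Introduction}
Topological entropy \cite{AKM65} and mean dimension \cite{Gro99,LW00} describe the size of a dynamical system on two different scales, and the second vanishes whenever the first is finite. Passing from a system $X$ to the induced system on the space $\cM(X)$ of Borel probability measures turns out to link the two scales.

Bauer and Sigmund \cite{BS75} found in 1975 that positive entropy of $X$ forces infinite entropy of $\cM(X)$. Twenty years later Glasner and Weiss \cite{GW95} proved that zero entropy is inherited by $\cM(X)$. Analogues of their theorem for null systems and for sequence entropy are due to Kerr and Li \cite{KL05} and to Qiao and Zhou \cite{QZ17}. Recently Xie, Chen and Zhou \cite{XCZ26} treated other entropy scales of a single map by means of empirical measures and Hoeffding's inequality. In the case of positive entropy, Burguet and Shi \cite{BS25} showed that even the mean dimension of $\cM(X)$ is infinite, and Shi and Zhang \cite{SZ25} carried this over to amenable groups.

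Both invariants have relative versions, which measure the fibers of a factor map. In 2025 Liu and Qiao established the corresponding relative theorem, and our purpose is to prove it in a simpler way.

\begin{theorem}[Liu--Qiao \cite{LQ25}]\label{thm:main}
Suppose that $G$ is a countably infinite amenable group and that $\pi:(X,G)\to(Y,G)$ is a factor map of $G$-systems, with induced factor map $\tpi:(\cM(X),G)\to(\cM(Y),G)$. Then:
\begin{itemize}
\item[(i)] $\htop(\pi,G)=0$ if and only if $\htop(\tpi,G)=0$.
\item[(ii)] $\htop(\pi,G)>0$ if and only if $\mdim(\tpi,G)=+\infty$.
\end{itemize}
\end{theorem}

The proof in \cite{LQ25} rests on the relative theory of IE-pairs. For (i) it also needs simultaneous approximation by empirical measures within fibers and a combinatorial lemma of Li and Liu \cite{LL25}, which is derived from Stirling's formula and the Sauer--Shelah lemma. For (ii) it needs Wasserstein estimates and a Lebesgue lemma for products of simplices from \cite{BS25}. We use none of these tools. Beyond the standard facts behind the definitions, the only result we quote is Lebesgue's classical lemma for the cube.

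There are two main simplifications. In (i), we bound a signed orbit sum by its maximum on each fiber of $\pi$. The bound factors through $Y$, so it has the same integral against all measures in a fiber of $\tpi$. One average over the signs then selects a fiber of $\pi$ with exponentially many separated points. In (ii), we parametrize a family of measures by a cube, in such a way that each coordinate is the integral of a test function. Uniform continuity then replaces all metric estimates.

Several ideas come from earlier work. That positive entropy yields independence is due to Huang and Ye \cite{HY06} and Kerr and Li \cite{KL07}. We prove the weak relative form that we need by the halving argument of Alon, Hanneke, Holzman and Moran \cite{AHHM21}, which refines Pajor's proof \cite{Paj85} of the Sauer--Shelah lemma; see \cite{GMRT23} for another dynamical use of this circle of ideas. The exponential moment estimate in Section 3 is known as Massart's finite class lemma \cite{Mas00}. It plays the role of the comparison between $\ell_1^n$ and $\ell_\infty^m$ in the geometric proof of Glasner and Weiss \cite{GW95}, and a discrete averaging over patterns already appears in \cite{LQ25}. Taking product measures over blocks of an independence set is the strategy of \cite{BS25,SZ25,LQ25}. Finally, Proposition \ref{prop:finite} is a variant of the probabilistic argument of Lindenstrauss and Weiss \cite{LW00}.

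Section 2 contains the definitions, proves two facts about general factor maps, and reduces Theorem \ref{thm:main} to two implications. These are proved in Section 3 and Section 4, respectively.

\section{Preliminaries}
We write $[r]=\{1,\dots,r\}$ for $r\in\Nb$, and $C(X)$ for the space of real continuous functions on a compact space $X$, with the supremum norm $\|\cdot\|$. For a finite set $I$ we put $\Sigma_I=\{-1,1\}^I$, and $\Eb$ denotes the uniform average over $\sigma\in\Sigma_I$.

\subsection{$G$-systems and induced factors}
Fix a countably infinite amenable group $G$ and a \textbf{F{\o}lner sequence} $\{G_n\}_{n=1}^\infty$. Thus the sets $G_n\subset G$ are finite and nonempty, and $|gG_n\triangle G_n|/|G_n|\to0$ for each $g\in G$. A \textbf{$G$-system} $(X,G)$ is an action of $G$ by homeomorphisms on a compact metrizable space, and a \textbf{factor map} is a continuous equivariant surjection between $G$-systems.

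With the weak$^\ast$-topology and the action $g\mu=\mu\circ g^{-1}$, the space $\cM(X)$ is again a $G$-system. A factor map $\pi:X\to Y$ gives rise to the \textbf{induced factor map} $\tpi:\cM(X)\to\cM(Y)$, $\tpi(\mu)=\mu\circ\pi^{-1}$.

We fix compatible metrics $d$ on $X$ and $D$ on $\cM(X)$. The invariants below do not depend on this choice. For a nonempty finite set $F\subset G$ put $d_F(x,x')=\max_{s\in F}d(sx,sx')$, and define $D_F$ likewise.

\subsection{Relative topological entropy and independence}
A set is \textbf{$(\varepsilon,d_F)$-separated} if its distinct points are at $d_F$-distance greater than $\varepsilon$. Let $\sharp(A,\varepsilon,d_F)$ be the largest size of such a subset of a closed set $A\subset X$. If $S\subset A$ attains this size, then every point of $A$ is within $d_F$-distance $\varepsilon$ of a point of $S$. The \textbf{relative topological entropy} of $\pi$ is
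$$\htop(\pi,G)=\sup_{\varepsilon>0}\limsup_{n\to\infty}\frac{1}{|G_n|}\log\sup_{y\in Y}\sharp(\pi^{-1}(y),\varepsilon,d_{G_n}).$$

We say that a real function \textbf{splits} two points if it is at least $1$ at one of them and at most $-1$ at the other.

\begin{lemma}\label{lem:split}
Let $\cA\subset C(X)$ be a linear subspace which contains the constants and separates points, and let $\varepsilon>0$. There are $f_1,\dots,f_r\in\cA$ such that, for every nonempty finite $F\subset G$, any two points with $d_F(x,x')\ge\varepsilon$ are split by one of the functions $f_j\circ s$, $(j,s)\in[r]\times F$.
\end{lemma}
\begin{proof}
The open sets $\{f>1\}\times\{f<-1\}$, $f\in\cA$, cover the compact set $\{(x,x'):d(x,x')\ge\varepsilon\}$. Take a finite subcover.
\end{proof}

Let $(u_i)_{i\in J}$ be a finite family of real functions on a set $S$. We call $I\subset J$ \textbf{independent on} $T\subset S$ if for every $\sigma\in\Sigma_I$ some $x\in T$ satisfies $\sigma_iu_i(x)\ge1$ for all $i\in I$. In particular, the empty set is independent on $T$ exactly when $T\ne\emptyset$.

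\begin{lemma}[{cf. \cite{AHHM21}}]\label{lem:halving}
Suppose that $S$ is finite and nonempty, and that any two distinct points of $S$ are split by some $u_i$. Let $k$ be the largest size of a subset of $J$ independent on $S$. Then for every $p\in\Nb$,
$$\log|S|\le(p+1)2^{-p}|J|+p^2k.$$
\end{lemma}
\begin{proof}
Let $N_L(T)$ be the number of subsets of $L\subset J$ that are independent on $T\subset S$. We show by induction on $|L|$ that
\begin{equation}\label{eq:halving}
|T|\le(1+2^{-p})^{|L|}N_L(T)^p
\end{equation}
whenever any two distinct points of $T$ are split by some $u_i$ with $i\in L$. If $L=\emptyset$, then $|T|=N_L(T)\le1$.

Otherwise pick $i\in L$, and put $L'=L\setminus\{i\}$ and $T_\pm=\{x\in T:\pm u_i(x)\ge1\}$. If $I\subset L'$ is independent on $T_+$ or on $T_-$, then it is independent on $T$. If it is independent on both, then $I\cup\{i\}$ is independent on $T$ as well. Hence $N_{L'}(T_+)+N_{L'}(T_-)\le N_L(T)$, and by symmetry we may assume that $N_{L'}(T_+)\le N_L(T)/2$. The function $u_i$ splits no pair in $T_+$ and no pair in $T\setminus T_+$. So the inductive hypothesis for $L'$ applies to both sets and gives
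$$|T|=|T_+|+|T\setminus T_+|\le(1+2^{-p})^{|L|-1}\big((N_L(T)/2)^p+N_L(T)^p\big),$$
which is \eqref{eq:halving}.

Since independent sets have size at most $k$,
$$N_J(S)\le\sum_{I\subset J}2^{p(k-|I|)}=2^{pk}(1+2^{-p})^{|J|}.$$
Thus $|S|\le(1+2^{-p})^{(p+1)|J|}\,2^{p^2k}$ by \eqref{eq:halving}, and we take logarithms.
\end{proof}

The next proposition will be applied once to $\tpi$ and once to $\pi$.

\begin{proposition}\label{prop:ind}
Let $\pi:(X,G)\to(Y,G)$ be a factor map with $\htop(\pi,G)>0$, and let $\cA$ be as in Lemma \ref{lem:split}. There are $f\in\cA$ and $c>0$ with the following property. For infinitely many $n$ there exist $y\in Y$, a set $I\subset G_n$ with $|I|\ge c|G_n|$, and points $x_\sigma\in\pi^{-1}(y)$, $\sigma\in\Sigma_I$, such that
$$\sigma_sf(sx_\sigma)\ge1\quad\text{for all }s\in I\text{ and }\sigma\in\Sigma_I.$$
\end{proposition}
\begin{proof}
Choose $\varepsilon,\eta>0$ such that, for infinitely many $n$, some fiber contains an $(\varepsilon,d_{G_n})$-separated set $S_n$ with $\log|S_n|\ge\eta|G_n|$. Take $f_1,\dots,f_r$ from Lemma \ref{lem:split}, and then $p\in\Nb$ with $(p+1)2^{-p}r\le\eta/2$. Lemma \ref{lem:halving}, applied to the functions $f_j\circ s$ on $S_n$, gives an independent subset of $[r]\times G_n$ of size at least $\eta|G_n|/(2p^2)$. This subset contains a set $\{j\}\times I$ with $|I|\ge c|G_n|$, where $c=\eta/(2p^2r)$. Some $j$ occurs for infinitely many $n$, and we put $f=f_j$.
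\end{proof}

\subsection{Relative mean dimension}
A continuous map on a compact metric space $(A,\rho)$ is an \textbf{$\varepsilon$-embedding} if any two points with the same image are at distance less than $\varepsilon$. Let $\Widim_\varepsilon(A,\rho)$ be the least dimension of a polyhedron into which $A$ has an $\varepsilon$-embedding. The \textbf{relative mean dimension} of $\pi$ is
$$\mdim(\pi,G)=\sup_{\varepsilon>0}\lim_{n\to\infty}\frac{1}{|G_n|}\sup_{y\in Y}\Widim_\varepsilon(\pi^{-1}(y),d_{G_n}).$$
As usual, the limit exists by the Ornstein--Weiss lemma \cite[Theorem 4.38]{KL16}.

The following relative form of a theorem of Lindenstrauss and Weiss is stated without proof in \cite{LQ25}, so we supply one.

\begin{proposition}[{cf. \cite[Theorem 4.2]{LW00}}]\label{prop:finite}
For any factor map $\pi:(X,G)\to(Y,G)$, if $\htop(\pi,G)<+\infty$ then $\mdim(\pi,G)=0$.
\end{proposition}
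\begin{proof}
Fix $b>\htop(\pi,G)$ and $\varepsilon>0$, and take $f_1,\dots,f_r\in C(X)$ from Lemma \ref{lem:split}. Let $0<\delta<1/3$. It suffices to prove that for all large $n$ and all $y\in Y$,
\begin{equation}\label{eq:upper}
\Widim_\varepsilon(\pi^{-1}(y),d_{G_n})\le k:=\frac{(b+r)|G_n|}{\log(1/(3\delta))},
\end{equation}
because $b$ and $r$ do not depend on $\delta$, and we may let $\delta\to0$.

Denote the functions $f_j\circ s$ by $u_i$, $i\in J=[r]\times G_n$. The $f_j$ are uniformly continuous and $b>\htop(\pi,G)$. So for large $n$ every fiber $\pi^{-1}(y)$ has a subset $S$ with $|S|\le e^{b|G_n|}$ such that each $x\in\pi^{-1}(y)$ admits $z\in S$ with $\max_i|u_i(x)-u_i(z)|\le\delta$.

Choose $\xi\in[0,1]^J$ uniformly at random, and call $i$ \emph{bad} for $z\in S$ if $u_i(z)+\xi_i\in\Zb+(-\delta,2\delta)$. For fixed $z$ these events are independent and have probability $3\delta$. The probability that some $z\in S$ has more than $k$ bad indices is therefore at most
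$$|S|\,2^{|J|}(3\delta)^k\le(2/e)^{r|G_n|}<1.$$
Fix $\xi$ for which this does not happen.

Define $\psi:\Rb\to\Rb$ by $\psi(t)=\min\{t/\delta,1\}$ on $[0,1]$ and $\psi(t+1)=\psi(t)+1$. This function is continuous and nondecreasing, and it takes integer values outside $\Zb+(0,\delta)$. Consider
$$\Phi:\pi^{-1}(y)\to\Rb^J,\qquad\Phi(x)=\big(\psi(u_i(x)+\xi_i)\big)_{i\in J}.$$
Points split by some $u_i$ have different images, so $\Phi$ is an $\varepsilon$-embedding for $d_{G_n}$. If the $i$-th coordinate of $\Phi(x)$ is not an integer, then $i$ is bad for the point $z$ chosen for $x$. So $\Phi(x)$ has at most $k$ non-integer coordinates. The image of $\Phi$ thus lies in a finite union of faces of dimension at most $k$ of the unit cubical grid, which proves \eqref{eq:upper}.
\end{proof}

Proposition \ref{prop:finite}, applied to $\tpi$, gives the middle implication in the cycle
\begin{align*}
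\htop(\pi,G)>0&\implies\mdim(\tpi,G)=+\infty\\
&\implies\htop(\tpi,G)>0\implies\htop(\pi,G)>0.
\end{align*}
Section 3 proves the last implication and Section 4 the first. The three conditions are then equivalent, which gives both parts of Theorem \ref{thm:main}.

\subsection{The Lebesgue lemma}
We use Lebesgue's covering lemma in the following standard form.

\begin{lemma}[{see \cite{Gro99} and \cite[Lemma 3.2]{LW00}}]\label{lem:lebesgue}
For all $N\in\Nb$ and $0<\varepsilon<1$, one has $\Widim_\varepsilon([0,1]^N,\|\cdot\|_\infty)=N$.
\end{lemma}

\section{Proof of $\htop(\pi,G)=0\implies\htop(\tpi,G)=0$}
We assume $\htop(\tpi,G)>0$ and deduce $\htop(\pi,G)>0$. The functions $\mu\mapsto\int f\,d\mu$, $f\in C(X)$, form a linear space which contains the constants and separates the points of $\cM(X)$. Apply Proposition \ref{prop:ind} to $\tpi$ and this space. We get $f\in C(X)$, $c>0$ and, for infinitely many $n$, a measure $\nu\in\cM(Y)$, a set $I\subset G_n$ with $|I|\ge c|G_n|$, and measures $\mu_\sigma\in\tpi^{-1}(\nu)$ such that
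\begin{equation}\label{eq:signs}
\sigma_s\int f(sx)\,d\mu_\sigma(x)\ge1\quad\text{for all }s\in I\text{ and }\sigma\in\Sigma_I.
\end{equation}
In particular $f\ne0$. Choose $\varepsilon>0$ such that $d(x,x')\le\varepsilon$ implies $|f(x)-f(x')|\le1/2$.

Fix one of these $n$, and put
$$v_\sigma(x)=\sum_{s\in I}\sigma_sf(sx),\qquad V_\sigma(y)=\max_{x\in\pi^{-1}(y)}v_\sigma(x).$$
The function $V_\sigma$ is bounded. It is Borel, since $\{V_\sigma\ge t\}=\pi(\{v_\sigma\ge t\})$ is compact for each $t\in\Rb$. From \eqref{eq:signs} and $v_\sigma\le V_\sigma\circ\pi$ we obtain
$$|I|\le\int v_\sigma\,d\mu_\sigma\le\int V_\sigma\circ\pi\,d\mu_\sigma=\int V_\sigma\,d\nu.$$
The measure $\nu$ is the same for all $\sigma$. Averaging over $\sigma$, we therefore find a point $y\in Y$ with $\Eb\,V_\sigma(y)\ge|I|$.

Let $S$ be an $(\varepsilon,d_{G_n})$-separated subset of $\pi^{-1}(y)$ of largest size. By the choice of $\varepsilon$ we have $\max_{x\in S}v_\sigma(x)\ge V_\sigma(y)-|I|/2$ for every $\sigma$, and so $\Eb\max_{x\in S}v_\sigma(x)\ge|I|/2$. For $\lambda>0$, Jensen's inequality and the bound $\cosh t\le e^{t^2/2}$ give
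$$e^{\lambda|I|/2}\le\Eb\max_{x\in S}e^{\lambda v_\sigma(x)}\le\sum_{x\in S}\prod_{s\in I}\cosh(\lambda f(sx))\le|S|\,e^{\lambda^2\|f\|^2|I|/2}.$$
Taking $\lambda=1/(2\|f\|^2)$ yields
$$\log\sharp(\pi^{-1}(y),\varepsilon,d_{G_n})=\log|S|\ge\frac{|I|}{8\|f\|^2}\ge\frac{c\,|G_n|}{8\|f\|^2}.$$
This holds for infinitely many $n$ with the same $\varepsilon$. Hence $\htop(\pi,G)>0$.\qed

\section{Proof of $\htop(\pi,G)>0\implies\mdim(\tpi,G)=+\infty$}
Assume $\htop(\pi,G)>0$, and take $f$ and $c$ from Proposition \ref{prop:ind} with $\cA=C(X)$. We replace $f$ by $\max\{-1,\min\{f,1\}\}$. Then for infinitely many $n$ we have $y\in Y$, a set $I\subset G_n$ with $|I|\ge c|G_n|$, and points $x_\sigma\in\pi^{-1}(y)$ such that
\begin{equation}\label{eq:exact}
f(sx_\sigma)=\sigma_s\quad\text{for all }s\in I\text{ and }\sigma\in\Sigma_I.
\end{equation}

Fix $H\in\Nb$. As $G$ is infinite, there is a finite set $K\subset G$ with $|K|\ge4H/c$. For $A\subset K$ define $f_A\in C(X)$ by $f_A(x)=\prod_{t\in A}f(tx)$. There are finitely many such functions, so by uniform continuity on $\cM(X)$ we can choose $\varepsilon>0$ with
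\begin{equation}\label{eq:test}
D(\mu,\mu')<\varepsilon\implies\Big|\int f_A\,d\mu-\int f_A\,d\mu'\Big|<2^{-H-1}\quad\text{for all }A\subset K.
\end{equation}
Note that $\varepsilon$ does not depend on $n$. Now take one of the above $n$, so large that $|G_n\setminus tG_n|\le c|G_n|/4$ for all $t\in K$.

Call an $H$-element subset of $I$ a \textbf{block} if it is contained in $Kg$ for some $g\in G_n$. Let $B_1,\dots,B_m$ be a maximal family of pairwise disjoint blocks.

\subsection*{Claim 1}
We have $m\ge c|G_n|/(2H)$.
\begin{proof}
Put $R=I\setminus(B_1\cup\dots\cup B_m)$. By maximality, $|R\cap Kg|<H$ for every $g\in G_n$. Counting the pairs $(t,g)\in K\times G_n$ with $tg\in R$ in two ways, we get
$$H|G_n|\ge\sum_{g\in G_n}|R\cap Kg|=\sum_{t\in K}|R\cap tG_n|\ge|K|\Big(|R|-\frac{c|G_n|}{4}\Big).$$
Hence $|R|\le c|G_n|/2$, and $mH=|I|-|R|\ge c|G_n|/2$.
\end{proof}

Let $\cE$ be the family of all nonempty subsets of the blocks $B_1,\dots,B_m$, so that $|\cE|=(2^H-1)m$. Write $\sigma_E=\prod_{s\in E}\sigma_s$ for $E\subset I$. For $a\in[0,1]^\cE$ define the Riesz product $P_a$ and the measure $\mu_a$ by
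$$P_a(\sigma)=\prod_{i=1}^m\Big(1+2^{-H}\sum_{\emptyset\ne E\subset B_i}a_E\sigma_E\Big),\qquad\mu_a=\Eb\big[P_a(\sigma)\,\delta_{x_\sigma}\big].$$
The factors of $P_a$ are positive and depend on disjoint sets of signs. Since the functions $\sigma_E$, $E\subset I$, are orthonormal, it follows that
\begin{equation}\label{eq:riesz}
\Eb\,P_a(\sigma)=1,\qquad\Eb\big[P_a(\sigma)\,\sigma_E\big]=2^{-H}a_E\quad\text{for all }E\in\cE.
\end{equation}
In particular, $a\mapsto\mu_a$ is a continuous map from $[0,1]^\cE$ to the fiber $\tpi^{-1}(\delta_y)$.

\subsection*{Claim 2}
If $D_{G_n}(\mu_a,\mu_{a'})<\varepsilon$, then $\|a-a'\|_\infty<1/2$.
\begin{proof}
Each $E\in\cE$ has the form $Ag$ with $A\subset K$ and $g\in G_n$. By \eqref{eq:exact}, $f_A(gx_\sigma)=\prod_{t\in A}f(tgx_\sigma)=\sigma_E$. So \eqref{eq:riesz} gives
$$\int f_A\,d(g\mu_a)=2^{-H}a_E,$$
and likewise for $a'$. Since $D(g\mu_a,g\mu_{a'})<\varepsilon$, we conclude from \eqref{eq:test} that $|a_E-a'_E|<1/2$.
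\end{proof}

By Claim 2, composing $a\mapsto\mu_a$ with any $\varepsilon$-embedding of $(\tpi^{-1}(\delta_y),D_{G_n})$ gives a $\frac12$-embedding of the cube $[0,1]^\cE$. Lemma \ref{lem:lebesgue} and Claim 1 now show that
$$\Widim_\varepsilon(\tpi^{-1}(\delta_y),D_{G_n})\ge(2^H-1)m\ge\frac{c\,(2^H-1)}{2H}\,|G_n|.$$
This holds for infinitely many $n$, whence $\mdim(\tpi,G)\ge c(2^H-1)/(2H)$. The constant $c$ does not depend on $H$, so letting $H\to\infty$ gives $\mdim(\tpi,G)=+\infty$. The proof of Theorem \ref{thm:main} is complete.\qed

\end{document}
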